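\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myeg}[mydef]{Example}
\theoremstyle{plain}
\newtheorem*{inthm}{Theorem}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{prop}[mydef]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mc{E}}
\newcommand{\F}{\mc{F}}
\newcommand{\G}{\mc{G}}
\newcommand{\C}{\mc{C}}
\newcommand{\N}{\mc{N}}
\newcommand{\OO}{\mc{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fun}{\mathbb{F}_1}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
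\newcommand{\ses}[3]{{#1}\hookrightarrow{#2}\twoheadrightarrow{#3}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MSpec}{MSpec}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Hall Lie algebras of monoid schemes]{Hall Lie algebras of monoid schemes:\\ finiteness criteria and the classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jun and Szczesny showed that on a projective toric monoid scheme $X$ the categories $\Coh^\alpha(X)$ and $\Coh^T(X)$ are finitary, and that their Hall algebras are enveloping algebras of Lie algebras spanned by the indecomposable sheaves. We determine the exact range of these conclusions. For a fan, the first holds if and only if the fan is complete. The second holds if and only if the fan is complete or has no cone of dimension two. We give criteria of the same kind for all partially cancellative monoid schemes of finite type, separated or not. On every such scheme we construct a Hall algebra, even for the category of all coherent sheaves, and show that it is an enveloping algebra.

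We also test the expectation that these algebras are classical limits. On a complete toric variety of any dimension, the Hall numbers of sums of multiplicity-free graded sheaves over $\Fq$ and over $\fun$ are congruent modulo $q-1$. For general $T$-sheaves the congruence fails on every complete toric variety of dimension at least two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a monoid scheme. This paper concerns the Hall algebras of the categories
\[
\Coh^T(X)\subset\Coh^\alpha(X)\subset\Coh(X)
\]
studied by Jun and Szczesny in \cite{JS}. We keep the standing convention of that paper: \emph{all monoid schemes are of finite type and partially cancellative}. They need not be separated, reduced or normal. We first recall what is known about the existence of these algebras and about their relation to Hall algebras over finite fields, and then state our results.

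\subsection{Hall algebras of monoid schemes}

The Hall product of two functions on isomorphism classes of sheaves is
\begin{equation}\label{product}
(f\bullet g)(\E)=\sum_{\G\subset\E}f(\E/\G)\,g(\G).
\end{equation}
Its structure constants are the \emph{Hall numbers}
\[
g^{\E}_{\F,\G}=(\delta_\F\bullet\delta_\G)(\E)=\#\{\G'\subset\E\mid \G'\simeq\G,\ \E/\G'\simeq\F\}.
\]
Dyckerhoff and Kapranov \cite{DK} showed that \eqref{product} defines an associative algebra for any proto-exact category which is \emph{finitary}, meaning that all the sets $\Hom$ and $\Ext$ are finite. Szczesny computed this algebra for $\mathbb P^1$ in \cite{Sz1} and for point sheaves on $\mathbb A^n$ in \cite{Sz2}. The full category $\Coh(\mathbb P^1)$ is not finitary \cite[Example 4]{LS}, which is the reason for passing to subcategories.

The most general existence result we know of is the main theorem of \cite{JS} (Theorems 4.12 and 5.17 there). It says that if $X$ comes from the fan of a \emph{projective} toric variety, then $\Coh^\alpha(X)$ and $\Coh^T(X)$ are finitary, and each Hall algebra is the enveloping algebra of a Lie algebra with the indecomposable sheaves as a basis. The proof embeds $\Ext$ in an $\Ext^1$ group on the toric variety over a finite field. It applies equally to complete fans. It gives no converse, and no information when that group is infinite.

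\subsection{Classical limits}

A motivation for \cite{JS} is the conjecture, stated there informally, that Hall algebras over $\fun$ are possibly degenerate $q\to1$ limits of Hall algebras over $\Fq$. The evidence comes from $\mathbb P^1$ and from quivers \cite{Sz1,Sz3}; see also \cite[\S1.4]{Dy}. For quivers, Cerulli Irelli \cite{CI}, Haupt \cite{Ha} and Jun--Sistko \cite{JSi} used gradings and torus fixed points to express Euler characteristics of quiver Grassmannians as numbers of subrepresentations over $\fun$. Kleinau \cite{Kl} determined when indecomposable representations remain so after scalar extension. We adapt the fixed point method to sheaves and to point counts over $\Fq$.

\subsection{Summary of main results}

Call a category of sheaves \emph{$\Ext$-finite} if all its $\Ext$ sets are finite. Call it \emph{Hall-finite} if, for any two objects, the extensions of one by the other within the category have finitely many middle terms up to isomorphism. Thus
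\[
\text{finitary}\ \Longrightarrow\ \Ext\text{-finite}\ \Longrightarrow\ \text{Hall-finite}.
\]
None of these conditions is needed to obtain an enveloping algebra.

\begin{inthm}[Theorem \ref{hopf}]
Let $X$ be any monoid scheme, and let $\C$ be $\Coh(X)$, $\Coh^\alpha(X)$ or $\Coh^T(X)$.
\begin{enumerate}
\item The functions $\delta_\F$ generate a Hopf algebra $H_\C$ under \eqref{product}, and $H_\C\simeq U(\n_\C)$, where $\n_\C$ consists of the elements supported on indecomposable sheaves.
\item The indecomposable sheaves form a basis of $\n_\C$ if and only if $\C$ is Hall-finite.
\end{enumerate}
\end{inthm}

Our main result decides when the three finiteness conditions hold. Completeness of fans extends to closed subsets of any monoid scheme (Definition \ref{complete}). Let $\partial X$ be the set of points $x$ at which the maximal ideal $\m_x\subset\OO_{X,x}$ is non-zero. In the toric case this is the complement of the open torus. Let $\partial'X$ be obtained from $\partial X$ by deleting the closed points at which $\m_x$ is principal.

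\begin{inthm}[Theorem \ref{main}]
Let $X$ be any monoid scheme.
\begin{enumerate}
\item Each of $\Coh^\alpha(X)$, $\Coh^T(X)$ is finitary if and only if $X$ is complete.
\item Each of them is $\Ext$-finite if and only if $\partial X$ is complete.
\item $\Coh^\alpha(X)$ is Hall-finite if and only if $\partial'X$ is complete.
\end{enumerate}
\end{inthm}

We prove this with supports in an arbitrary closed subset. Part (3) is false for $\Coh^T(X)$ in this generality (Example \ref{artin}), and we do not give a general substitute. It does hold for $T$-sheaves in the toric case. This yields the exact range of both halves of the theorem of Jun and Szczesny.

\begin{inthm}[Theorem \ref{toric}]
Let $\Sigma$ be a fan, and let $\C$ be $\Coh^\alpha(X_\Sigma)$ or $\Coh^T(X_\Sigma)$.
\begin{enumerate}
\item $\C$ is finitary if and only if $\Sigma$ is complete.
\item The indecomposable sheaves form a basis of $\n_\C$ if and only if $\Sigma$ is complete or all its cones have dimension at most one.
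\end{enumerate}
\end{inthm}

Finally, we settle the most direct form of the classical limit conjecture, which asks that Hall numbers specialize at $q=1$. A sheaf is \emph{thin} if it is a direct sum of sheaves that can be graded by the character lattice with no degree repeated in a stalk. Torsion-free $T$-sheaves, their subquotients, and $T$-sheaves supported at closed points are thin. We write $\F_k$ for the scalar extension of $\F$ to $k=\Fq$.

\begin{inthm}[Theorems \ref{limit} and \ref{failure}]
Let $\Sigma$ be a complete fan in $\RR^n$. The congruence
\begin{equation}\label{congruence}
g^{\E_k}_{\F_k,\G_k}\equiv g^{\E}_{\F,\G}\pmod{q-1}
\end{equation}
holds for all $q$ and all thin sheaves $\E,\F,\G$ on $X_\Sigma$. It holds for all $q$ and all $T$-sheaves if and only if $n\le1$.
\end{inthm}

\section{Monoid schemes}

In this section we fix notation and introduce complete subsets. General references are \cite{CHWW} and \cite[\S3]{JS}.

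\subsection{Monoids and coherent sheaves}

Monoids are commutative, with $1$ and $0$. A monoid $A$ is \emph{partially cancellative} if $ab=ac\ne0$ implies $b=c$. An $A$-module is a pointed set with an action of $A$. Direct sums are wedge sums, and a quotient is formed by collapsing a submodule to the base point $0$. Over a finitely generated monoid, submodules of finitely generated modules are finitely generated. A module is of \emph{type-$\alpha$} if $au=au'\ne0$ implies $u=u'$.

A monoid scheme $X$ is a finite poset, with $y\le x$ when $x\in\overline{\{y\}}$. The stalk $A_x=\OO_{X,x}$ is finitely generated and partially cancellative. We write $\Lambda_x$ for its group of units and $\m_x=A_x\setminus\Lambda_x$. The smallest open neighborhood of $x$ is $U_x=\{y\le x\}=\MSpec A_x$, and $\p_{y,x}\subset A_x$ denotes the prime corresponding to $y$.

A coherent sheaf $\F$ amounts to finitely generated $A_x$-modules $\F_x$ with transitive restriction maps $\F_x\to\F_y$, for $y\le x$, which identify $\F_y$ with the localization of $\F_x$ at $\p_{y,x}$. Subsheaves are always coherent. Sums and quotients are formed stalk by stalk. Every subsheaf of $\E\oplus\E'$ has the form $\G\oplus\G'$, and every coherent sheaf is uniquely a finite sum of indecomposables \cite[Proposition 3.20]{JS}.

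The objects of $\Coh^\alpha(X)$ are the coherent sheaves with type-$\alpha$ stalks. Its morphisms are those that are injective, on each stalk, away from the preimage of $0$. The full subcategory $\Coh^T(X)$ of \emph{$T$-sheaves} consists of the sheaves whose stalks are sums of modules $I/J$, for ideals $J\subset I\subset A_x$. Both categories are proto-abelian and are closed under sums, subsheaves and quotients \cite[Propositions 4.7 and 5.4]{JS}. A subscript $Z$ indicates sheaves supported in the closed subset $Z$.

We will use the following form of Nakayama's lemma.

\begin{lem}\label{nak}
Let $J\subset I\subset A_x$ be ideals and $Q=I/J$. A minimal generating set of $Q$ is disjoint from $\m_xQ$. In particular, $Q=\m_xQ$ implies $Q=0$.
\end{lem}

\begin{proof}
Suppose $u=au'$ with $u,u'$ in the generating set and $a\in\m_x$. By minimality $u=u'\neq0$. Partial cancellation gives $a=1$, a contradiction.
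\end{proof}

\subsection{Cones and complete subsets}

For $y\le x$ put $S_{y,x}=A_x\setminus\p_{y,x}$. By partial cancellation, $S_{y,x}$ embeds in $\Lambda_y$ as a finitely generated submonoid (without zero), and it generates $\Lambda_y$ as a group. Set
\[
N_y=\Hom(\Lambda_y,\RR),\qquad \sigma_{y,x}=\{v\in N_y\mid v\ge0\text{ on }S_{y,x}\},\qquad \Gamma_y=\bigcap_{x\ge y}S_{y,x}.
\]
Thus $\Gamma_y$ consists of the non-zero global functions on $\overline{\{y\}}$.

The sets $S_{z,x}$ with $y\le z\le x$ are the faces of $S_{y,x}$, and $S_{y,z}$ is obtained by inverting $S_{z,x}$. By duality for polyhedral cones \cite[\S1.2]{Fu}, the map $z\mapsto\sigma_{y,z}$ is therefore an isomorphism of the interval $[y,x]$ onto the face poset of $\sigma_{y,x}$. Moreover, $\sigma_{y,z}$ spans the kernel of the restriction map $N_y\to N_z$, so it has codimension $\rk\Lambda_z$.

\begin{mydef}\label{complete}
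A closed subset $Z\subset X$ is \emph{complete} if $N_y=\bigcup_{x\ge y}\sigma_{y,x}$ for every $y\in Z$.
\end{mydef}

This is modeled on the existence part of the valuative criterion of properness; compare \cite[\S8]{CHWW}. Closed subsets of complete sets are complete.

\begin{myeg}\label{fans}
Let $\Sigma$ be a fan in $\RR^n$ with character lattice $M$, written multiplicatively. The points of $X_\Sigma$ are the cones of $\Sigma$, with $A_\sigma=(\sigma^\vee\cap M)\cup\{0\}$ and $\Lambda_\sigma=\sigma^\perp\cap M$. The cones attached to a point $\tau$ form the star of $\tau$ in $\RR^n/\RR\tau$. Stars in a complete fan are complete, so $X_\Sigma$ is complete exactly when $\Sigma$ is.
\end{myeg}

\begin{lem}\label{wall}
Suppose that a finite non-empty family of full-dimensional polyhedral cones does not cover a real vector space. Then some member has a facet $\tau$ such that all members having $\tau$ as a facet lie on the same side of it.
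\end{lem}

\begin{proof}
Join an interior point of one cone to a point outside the union by a generic segment, which misses all faces of codimension at least two. Its last point in the union lies in the relative interior of a facet $\tau$. If two members with facet $\tau$ lay on opposite sides, this point would be interior to the union, which is impossible.
\end{proof}

\begin{lem}\label{witness}
If the closed subset $Z$ is not complete, there is a point $z\in Z$ such that either
\begin{enumerate}
\item[(a)] $z$ is closed and $\Lambda_z$ is infinite, or
\item[(b)] some $f\in\Gamma_z$ lies in $\m_x$ for some $x>z$.
\end{enumerate}
In both cases $\Gamma_z$ contains an element of infinite order.
\end{lem}

\begin{proof}
Assume that (a) does not occur, and choose $y\in Z$ whose cones do not cover $N_y$. The cones $\sigma_{y,x}$ with $x$ closed are full-dimensional. Apply Lemma \ref{wall} to them. The resulting facet is $\sigma_{y,z}$ for a point $z\geq y$ with $\rk\Lambda_z=1$. This point is not closed. Every $x>z$ is closed, and $\sigma_{y,x}$ has $\sigma_{y,z}$ as a facet. These cones $\sigma_{y,x}$ thus all project onto the same ray $\RR_{\ge0}w$ of $N_z$.

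Since $S_{z,x}\subset S_{y,x}$, we have $w\ge0$ on $S_{z,x}$ for all $x>z$. As $S_{z,x}$ generates $\Lambda_z$, it contains some $f_x$ with $w(f_x)>0$. The group $\Lambda_z$ is finitely generated of rank one, so the $f_x$ have a common positive power $f$. Then $f\in\Gamma_z$ and $f^{-1}\notin S_{z,x}$, which is (b).

For the last assertion, $\Gamma_z=\Lambda_z$ in case (a), and a non-unit of $S_{z,x}$ has infinite order in case (b).
\end{proof}

\subsection{Realizations}

For a field $k$, the schemes $U_{x,k}=\Spec k[A_x]$ glue to a scheme $X_k$ of finite type over $k$, possibly non-separated. Contraction of primes gives a continuous map $\pi\colon X_k\to X$ with $\pi^{-1}(U_x)=U_{x,k}$. For $\F\in\Coh(X)$, the vector spaces $k[\F_x]$ with bases $\F_x\setminus\{0\}$ glue to a coherent sheaf $\F_k$. The functor $\F\mapsto\F_k$ is faithful and exact.

\begin{lem}\label{sections}
Let $Z\subset X$ be complete and let $\N$ be a coherent sheaf on $X_k$. The global sections of $\N$ supported in $\pi^{-1}(Z)$ form a finite-dimensional vector space.
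\end{lem}

\begin{proof}
The local sections supported in $\pi^{-1}(Z)$ form a coherent subsheaf. By d\'evissage \cite[Tag 01YF]{St}, it has a finite filtration whose quotients are non-zero ideal sheaves on integral closed subschemes $V$. These $V$ lie in $\pi^{-1}(Z)$. It suffices to show that each $H^0(V,\OO_V)$ is finite-dimensional. Let $L$ be the function field of $V$. The algebraic closure of $k$ in $L$ is finite over $k$, so we need only show that every $h\in H^0(V,\OO_V)$ is algebraic.

Suppose $h$ is transcendental, and complete it to a transcendence basis. Extending the valuation $-\deg_h$ to $L$ gives a valuation $v\colon L^\times\to\RR$, trivial on $k$, with $v(h)<0$. Let $y\in Z$ be the image of the generic point of $V$. The composite $\Lambda_y\to L^\times\to\RR$ lies in some $\sigma_{y,x}$. The ring $\OO_V(V\cap U_{x,k})\subset L$ is spanned by the image of $S_{y,x}$, so $v\ge0$ on it. This ring contains $h$, a contradiction.
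\end{proof}

\section{Hall algebras of arbitrary monoid schemes}

Let $X$ be any monoid scheme. Let $\C$ be a class of coherent sheaves closed under isomorphisms, finite sums, subsheaves and quotients. As in the completed Hall algebras of abelian categories (see \cite{Br}), we allow some functions of infinite support. An object may have infinitely many subobjects, so we must first show that the sums \eqref{product} are finite.

\begin{lem}\label{quot}
For $\E,\F\in\Coh(X)$, only finitely many $\G\subset\E$ satisfy $\E/\G\simeq\F$.
\end{lem}

\begin{proof}
Since $X$ is finite, it is enough to treat finitely generated $A$-modules $E,F$. Let $e_1,\dots,e_r$ be a minimal generating set of $E$, and let $f_1,\dots,f_s$ generate $F$. Suppose $E/G\simeq F$, and identify $F\setminus\{0\}$ with $E\setminus G$. Put $I_i=\{a\mid ae_i\in G\}$, so that $G=\bigcup_iI_ie_i$.

If $e_i\in G$, then $I_i=A$. Otherwise $e_i=af_j$ and $f_j=be_l$ for suitable $a,b,j,l$, and minimality forces $l=i$. Then $e_i$ and $f_j$ generate the same submodule of $F$, so $I_i=\Ann(f_j)$. Hence there are at most $(s+1)^r$ choices of $G$.
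\end{proof}

Call a $\QQ$-valued function $f$ on the isomorphism classes of $\C$ \emph{left finite} if, for each $\E\in\C$, only finitely many $\G\subset\E$ have $f(\E/\G)\ne0$. If $f$ and $g$ are left finite, each $\E$ has only finitely many flags $\G'\subset\G\subset\E$ with $f(\E/\G)g(\G/\G')\ne0$. So $f\bullet g$ is defined and left finite. Both bracketings of a triple product are the same finite sum over such flags. The left finite functions therefore form an associative algebra with unit $\delta_0$. It contains every $\delta_\F$ by Lemma \ref{quot}.

\begin{mydef}
The \emph{Hall algebra} $H_\C$ is the subalgebra generated by the $\delta_\F$, $\F\in\C$. We let $\n_\C\subset H_\C$ be the subspace of functions supported on indecomposable sheaves.
\end{mydef}

\begin{mythm}\label{hopf}
Let $X$ and $\C$ be as above.
\begin{enumerate}
\item With the co-multiplication $\Delta(f)(\E,\E')=f(\E\oplus\E')$, the algebra $H_\C$ is a Hopf algebra isomorphic to $U(\n_\C)$.
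\item The following are equivalent: $\C$ is Hall-finite; $H_\C$ is the space of finitely supported functions; the $\delta_\F$ with $\F$ indecomposable form a basis of $\n_\C$.
\item If $\C'\subset\C$ is another such class, restriction of functions is a surjection of Hopf algebras $H_\C\to H_{\C'}$.
\end{enumerate}
\end{mythm}

\begin{proof}
(1) Regard $H_\C\otimes H_\C$ as a space of functions of two variables. We have $\Delta(\delta_\F)=\sum\delta_{\F'}\otimes\delta_{\F''}$, summed over the finitely many pairs of classes with $\F'\oplus\F''\simeq\F$. The description of subsheaves of a direct sum gives
\[
\Delta(f\bullet g)(\E,\E')=\sum_{\G\subset\E,\ \G'\subset\E'}\Delta(f)(\E/\G,\E'/\G')\,\Delta(g)(\G,\G').
\]
So $\Delta$ is an algebra homomorphism $H_\C\to H_\C\otimes H_\C$. With the counit $f\mapsto f(0)$, it makes $H_\C$ a co-commutative bialgebra.

Let $H_{\le d}$ be spanned by the products $\delta_{\F_1}\bullet\dots\bullet\delta_{\F_r}$ in which the $\F_i$ have at most $d$ indecomposable summands in total. This filtration is exhaustive, $H_{\le0}=\QQ\delta_0$, and
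\begin{equation}\label{filt}
\Delta(H_{\le d})\subset\sum_{i=0}^d H_{\le i}\otimes H_{\le d-i}.
\end{equation}
Thus $H_\C$ is connected as a coalgebra. By the Cartier--Kostant--Milnor--Moore theorem, a connected co-commutative bialgebra in characteristic zero is a Hopf algebra, and is the enveloping algebra of its primitive elements \cite[Chapter 5, Theorem 5.6.5]{Mo}. An element is primitive exactly when it vanishes on $0$ and on all decomposable sheaves.

(2) The first two conditions both say that each $\delta_\F\bullet\delta_\G$ has finite support, and they imply the third. Assume the third. We show by induction on $d$ that each $f\in H_{\le d}$ has finite support. By \eqref{filt}, on pairs of non-zero sheaves $\Delta(f)$ agrees with an element of $H_{\le d-1}\otimes H_{\le d-1}$. So $f$ is non-zero on only finitely many decomposable classes. Subtracting a finite combination of $\delta$-functions leaves an element of $\n_\C$, which has finite support by assumption.

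(3) The formulas for $\bullet$ and $\Delta$, evaluated on objects of $\C'$, involve only objects of $\C'$. Each $\delta_\F$ restricts to $\delta_\F$ or to $0$.
\end{proof}

In particular, when $\C$ is finitary, $H_\C$ is the Hall algebra of \cite{JS}.

\section{Finiteness criteria for type-$\alpha$ sheaves and $T$-sheaves}

In this section $\Ext$ is taken in $\Coh^\alpha(X)$, so middle terms are of type-$\alpha$. The $\Ext$ sets of $\Coh^T(X)$ are subsets of these.

\subsection{Local extensions and scalar extension}

An extension of modules $\ses{G}{E}{F}$ identifies the pointed set $E$ with $G\vee F$. Its equivalence class is the resulting action on $G\vee F$, and an equivalence between two extensions is unique if it exists. Equivalences on stalks therefore glue. Hence \emph{two extensions of sheaves are equivalent as soon as they are equivalent on every stalk}.

The next lemma is \cite[Lemma 4.10]{JS}. We include a short proof.

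\begin{lem}\label{lift}
Two type-$\alpha$ extensions of an $A$-module $F$ by $G$ which become equivalent over a field $k$ are equivalent.
\end{lem}

\begin{proof}
Denote the two actions on $G\vee F$ by $\cdot$ and $*$. They can differ only on pairs $(a,u)$ with $u\in F\setminus\{0\}$ and $au=0$ in $F$. The linear equivalence fixes $k[G]$ and sends $u$ to $u+\lambda(u)$ with $\lambda(u)\in k[G]$. So $a\cdot u=a*u+a\lambda(u)$ in $k[G]$. By the type-$\alpha$ condition, each of $a\cdot u$ and $a*u$ is zero or lies outside $aG$. Reducing modulo $k[aG]$ gives $a\cdot u=a*u$.
\end{proof}

If $\m_x=0$ then $U_x=\{x\}$. Thus $\partial X=\{x\mid\m_x\ne0\}$ is closed.

\begin{prop}\label{finite}
Let $\F,\G\in\Coh^\alpha(X)_Z$. If $Z$ is complete, then $\Hom(\F,\G)$ is finite. If $Z\cap\partial X$ is complete, then $\Ext(\F,\G)$ is finite.
\end{prop}

\begin{proof}
Let $k$ be a finite field. The set $\Hom(\F,\G)$ embeds in the global sections of $\mc Hom(\F_k,\G_k)$, so the first claim follows from Lemma \ref{sections}.

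An extension of $\F$ by $\G$ gives a global section of the coherent sheaf $\mc Ext^1(\F_k,\G_k)$. Its restriction to $U_{x,k}$ is the class of the linearized stalk extension in $\Ext^1_{k[A_x]}(k[\F_x],k[\G_x])$. By Lemma \ref{lift}, the section determines the extension on each stalk, and hence globally.

If $x\notin Z$, the stalks vanish. If $x\notin\partial X$, then $A_x=\Lambda_x\cup\{0\}$, every module is the sum of its orbits, and the stalk extension splits. So the section is supported in $\pi^{-1}(Z\cap\partial X)$, and Lemma \ref{sections} applies again.
\end{proof}

\subsection{Closed points with principal maximal ideal}

Let $W$ be the set of closed points $x\in\partial X$ with $\m_x$ principal, so that $\partial'X=\partial X\setminus W$.

Let $x\in W$ and $\m_x=tA_x$. Partial cancellation shows that $I=\bigcap_it^iA_x$ satisfies $I=tI$, so $I=0$ by Lemma \ref{nak}. Every non-zero element of $A_x$ is therefore a unit times a power of $t$. The only possible prime other than $\m_x$ is $\{0\}$, and it gives a point outside $\partial X$. Thus $W$ is open in $\partial X$, and $\partial'X$ is closed in $X$.

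\begin{prop}\label{principal}
If $Z\cap\partial'X$ is complete, then $\Coh^\alpha(X)_Z$ is Hall-finite.
\end{prop}

\begin{proof}
Fix $\F,\G\in\Coh^\alpha(X)_Z$. The open subscheme $X'=X\setminus W$ has $\partial X'=\partial'X$. By Proposition \ref{finite}, the restrictions to $X'$ of extensions of $\F$ by $\G$ fall into finitely many equivalence classes.

Let $x\in W$ with $\m_x=tA_x$, and put
\[
B=\{u\in\F_x\setminus\{0\}\mid tu=0\},\qquad D=(\G_x\setminus t\G_x)\cup\{0\}.
\]
The modules $B\cup\{0\}$ and $\G_x/t\G_x$ are finitely generated and killed by $\m_x$. Hence $B$ and $D$ consist of finitely many $\Lambda_x$-orbits. In a type-$\alpha$ extension, multiplication by $t$ gives a $\Lambda_x$-equivariant map $\theta_x\colon B\to D$. This map determines the stalk extension, because $t$ and $\Lambda_x$ generate $A_x$. There are finitely many possibilities for the induced map on orbits.

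It remains to show that two extensions have isomorphic middle terms if they are equivalent on $X'$ and their maps $\theta_x,\theta'_x$ agree on orbits for all $x\in W$. For each orbit $\beta\subset B$ there is $\lambda_\beta\in\Lambda_x$ with $\theta'_x(u)=\theta_x(\lambda_\beta u)$ for $u\in\beta$. The sets
\[
F_\beta=\{u\in\F_x\mid t^iu\in\beta\text{ for some }i\ge0\}\cup\{0\}
\]
are direct summands of $\F_x$, meet pairwise in $0$, and vanish when $t$ is inverted. Multiply each $F_\beta$ by $\lambda_\beta$, at every $x\in W$, and fix all other elements of all stalks. Since the points of $W$ are closed, this defines an automorphism $\gamma$ of $\F$. Composing the projection of the second extension with $\gamma$ replaces $\theta'_x$ by $\theta'_x\circ\gamma^{-1}=\theta_x$ and changes nothing on $X'$. The two extensions are now equivalent on every stalk, hence equivalent.
\end{proof}

\subsection{Infinite families of extensions}

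Fix $y\in X$ and let $Y=\overline{\{y\}}$. An ideal $J$ with $\m_y^2\subset J\subset\m_y$ determines an ideal sheaf $\mc J$. Its stalk $\mc J_x$ is the preimage of $J$ in $A_x$ if $x\ge y$, and is $A_x$ otherwise. This is compatible with localization at points of $Y$. Localizing from $x\in Y$ to a point outside $Y$ inverts an element of $\p_{y,x}$, whose square lies in $\mc J_x$. So $\mc J$ is coherent.

Let $\mc P$ be the ideal sheaf obtained from $J=\m_y$, and put $\OO_Y=\OO_X/\mc P$. The non-zero stalks of $\OO_Y$ are $S_{y,x}\cup\{0\}$. Distinct elements of $\Gamma_y$ act as distinct injective endomorphisms of $\OO_Y$.

\begin{lem}\label{family}
Let $y\in\partial X$, and let $f\in\Gamma_y$ have infinite order. There are pairwise inequivalent extensions
\[
\ses{\mc Q}{\E_i}{\OO_Y},\qquad i\ge1,
\]
in $\Coh^T(X)_Y$. If $f\in\m_x$ for some $x>y$, the $\E_i$ are pairwise non-isomorphic.
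\end{lem}

\begin{proof}
By Lemma \ref{nak} we may choose $a\in\m_y\setminus\m_y^2$. Then $J=\m_y\setminus\Lambda_ya$ is an ideal containing $\m_y^2$. Put $\mc Q=\mc P/\mc J$, and let $\E_i\subset\OO_X/\mc J$ be the preimage of $f^i\OO_Y\subset\OO_Y$. These are $T$-sheaves supported in $Y$. Division by $f^i$ identifies $\E_i/\mc Q$ with $\OO_Y$.

On the stalk at $y$, an equivalence $\E_i\to\E_j$ sends $f^i$ to $f^j$ and fixes $af^i\in\mc Q_y$. So $af^i=af^j\ne0$, whence $f^i=f^j$ and $i=j$.

Now suppose $f\in\m_x$, and write $Q=\mc Q_x$ and $\p=\p_{y,x}$. Since $\p^2\subset\mc J_x$, we have $\p\,\E_{i,x}=f^iQ$. The elements of $\E_{i,x}/\p\,\E_{i,x}$ killed by a power of $f$ thus form the submodule $Q/f^iQ$. The module $f^{i-1}Q$ is non-zero, since it localizes to $\mc Q_y$. So $f^{i-1}Q\ne f^iQ$ by Lemma \ref{nak}. Hence $f^i$ is the least power of $f$ killing $Q/f^iQ$, and the isomorphism class of $\E_i$ determines $i$.
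\end{proof}

\begin{lem}\label{kronecker}
Let $x$ be a closed point with $\Lambda_x$ infinite and $\m_x$ not principal. Then $\Coh^\alpha(X)_{\{x\}}$ is not Hall-finite.
\end{lem}

\begin{proof}
Choose distinct members $a,b$ of a minimal generating set of $\m_x$. They lie outside $\m_x^2$ by Lemma \ref{nak}. Their $\Lambda_x$-orbits are distinct, and are free by partial cancellation.

For $\mu\in\Lambda_x$, let $E_\mu=\Lambda_xe\sqcup\Lambda_xe'\sqcup\{0\}$ consist of two free orbits and a base point. Set
\[
(\lambda a)e=\lambda e',\qquad(\lambda b)e=\lambda\mu e'\qquad(\lambda\in\Lambda_x).
\]
Let the other elements of $\m_x$ kill $e$, let $\m_xe'=0$, and extend $\Lambda_x$-equivariantly. This is a type-$\alpha$ module killed by $\m_x^2$, so it defines a sheaf supported at $x$. It is an extension of $A_x/\m_x$ by itself. Since $\mu$ is the only unit for which $b$ and $\mu a$ act identically, the $E_\mu$ are pairwise non-isomorphic.
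\end{proof}

We can now prove our main result.

\begin{mythm}\label{main}
Let $X$ be a monoid scheme and $Z\subset X$ a closed subset.
\begin{enumerate}
\item Each of $\Coh^\alpha(X)_Z$, $\Coh^T(X)_Z$ is finitary if and only if $Z$ is complete.
\item Each of them is $\Ext$-finite if and only if $Z\cap\partial X$ is complete.
\item $\Coh^\alpha(X)_Z$ is Hall-finite if and only if $Z\cap\partial'X$ is complete. In that case $\Coh^T(X)_Z$ is Hall-finite too.
\end{enumerate}
\end{mythm}

\begin{proof}
Each finiteness property passes from type-$\alpha$ sheaves to $T$-sheaves. The conditions are therefore sufficient by Propositions \ref{finite} and \ref{principal}.

For necessity, suppose that the closed set in question is not complete. Take a point $z$ in it as in Lemma \ref{witness}, and let $Y=\overline{\{z\}}\subset Z$. In (1), the $T$-sheaf $\OO_Y$ has infinitely many injective endomorphisms. In (2), Lemma \ref{family} gives an infinite $\Ext$ set in $\Coh^T(X)_Z$. In (3), apply Lemma \ref{kronecker} in case (a) and the last assertion of Lemma \ref{family} in case (b).
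\end{proof}

\subsection{Toric monoid schemes}\label{toricsec}

The modules of Lemma \ref{kronecker} need not define $T$-sheaves. In the toric case we replace them by sheaves with monodromy around a cycle of strata.

\begin{mythm}\label{toric}
Let $\Sigma$ be a fan in $\RR^n$ whose largest cone has dimension $d$. Let $\C$ be $\Coh^\alpha(X_\Sigma)$ or $\Coh^T(X_\Sigma)$.
\begin{enumerate}
\item $\C$ is finitary if and only if $\Sigma$ is complete.
\item $\C$ is Hall-finite, or equivalently the indecomposable sheaves form a basis of $\n_\C$, if and only if $\Sigma$ is complete or $d\le1$.
\item $\C$ is $\Ext$-finite if and only if $\Sigma$ is complete, or $d=0$, or $n=1$.
\end{enumerate}
\end{mythm}

\begin{proof}
Part (1) follows from Theorem \ref{main} and Example \ref{fans}. If $d\le1$, then $\partial X_\Sigma$ is the set of rays. These are closed points with principal maximal ideal and unit group of rank $n-1$. So $\partial'X_\Sigma$ is empty, and $\partial X_\Sigma$ is complete exactly when $d=0$ or $n=1$. By Theorem \ref{main}, it remains to prove that if $d\ge2$ and $\Coh^T(X_\Sigma)$ is Hall-finite, then $\Sigma$ is complete.

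Let $\tau$ be a facet of a $d$-dimensional cone $\sigma$. Then $\tau\in\partial X_\Sigma$. If no other $d$-dimensional cone contained $\tau$, then $\Gamma_\tau=S_{\tau,\sigma}$ would meet $\m_\sigma$, contradicting Lemma \ref{family}. So every such $\tau$ lies in at least two $d$-dimensional cones. If $d=n$, these lie on opposite sides of $\tau$, and $\Sigma$ is complete by Lemma \ref{wall}.

Suppose $d<n$. In the incidence graph of the $d$-dimensional cones and their facets, every vertex has degree at least two. The graph therefore contains a simple cycle
\[
\tau_1,\sigma_1,\tau_2,\sigma_2,\dots,\tau_r,\sigma_r,\tau_{r+1}=\tau_1,
\]
where $\tau_i$ and $\tau_{i+1}$ are facets of $\sigma_i$. Put $Y_i=\overline{\{\tau_i\}}$ and
\[
R_i=A_{\sigma_i}/(\p_{\tau_i,\sigma_i}\cap\p_{\tau_{i+1},\sigma_i}).
\]
The module $R_i$ is the union of $\OO_{Y_i,\sigma_i}$ and $\OO_{Y_{i+1},\sigma_i}$, glued along $\Lambda_{\sigma_i}\cup\{0\}$. At all proper faces of $\sigma_i$ it has the same localizations as their direct sum.

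For $\mu\in\Lambda_{\sigma_r}$ define a sheaf $\mc R_\mu$ as follows. Start with $\bigoplus_j\OO_{Y_j}$. In the stalk at each $\sigma_i$, replace $\OO_{Y_i,\sigma_i}\oplus\OO_{Y_{i+1},\sigma_i}$ by $R_i$. Use the natural restriction maps, except that the map from $R_r$ to the stalk at $\tau_1$ is multiplied by $\mu$. The support contains no chain of three points, so transitivity is automatic. Thus $\mc R_\mu$ is a $T$-sheaf.

Replacing each $R_i$ by $\m_{\sigma_i}R_i$ gives a subsheaf $\G_\mu\subset\mc R_\mu$, and the quotient does not depend on $\mu$. We have
\[
\m_{\sigma_r}R_r=(\m_{\sigma_r}/\p_{\tau_r,\sigma_r})\oplus(\m_{\sigma_r}/\p_{\tau_1,\sigma_r}).
\]
Multiplying the second summand by $\mu$ gives an isomorphism $\G_\mu\simeq\G_1$. So all the $\mc R_\mu$ are extensions of the same two sheaves.

Consider an isomorphism $\mc R_\mu\to\mc R_{\mu'}$. On the stalk $\Lambda_{\tau_i}\cup\{0\}$ it is multiplication by some $c_i\in\Lambda_{\tau_i}\subset M$. It sends $1\in R_i$ to an element with non-zero restrictions to both $\tau_i$ and $\tau_{i+1}$, that is, to a unit $u_i\in R_i$. Compatibility with restriction gives
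\[
c_i=u_i=c_{i+1}\quad(i<r),\qquad c_r=u_r,\qquad c_1\mu=\mu'u_r.
\]
Hence $\mu=\mu'$. Since $\Lambda_{\sigma_r}$ has rank $n-d>0$, this contradicts Hall-finiteness.
\end{proof}

\section{The classical limit}

In this section $\Sigma$ is a complete fan in $\RR^n$ and $X=X_\Sigma$. For every field $k$ the variety $X_k$ is proper. So $\Hom$ and $\Ext^1$ are finite-dimensional in $\Coh(X_k)$, and the Krull--Schmidt theorem holds there \cite{At}.

\subsection{Thin sheaves}

\begin{mydef}
A \emph{grading} of $\F\in\Coh(X)$ is a family of maps $\deg\colon\F_\sigma\setminus\{0\}\to M$ such that $\deg(au)=a\deg(u)$ whenever $au\ne0$, and $\deg(u|_\tau)=\deg(u)$ whenever $u|_\tau\ne0$. It is \emph{multiplicity-free} if all these maps are injective. A sheaf is \emph{thin} if it is a finite direct sum of sheaves admitting multiplicity-free gradings.
\end{mydef}

Thin sheaves are of type-$\alpha$, and they are closed under sums, subsheaves and quotients. By Theorems \ref{hopf} and \ref{toric}, their Hall algebra is a quotient of that of $\Coh^\alpha(X)$, and is the enveloping algebra of a Lie algebra spanned by the indecomposable thin sheaves. We write $H^{\rm th}_\ZZ$ for its subring of integer-valued functions.

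\begin{myeg}\label{thinex}
A module $I/J$ is graded by the inclusion $I\setminus J\subset M$. Hence quotients of ideal sheaves are thin, and so are $T$-sheaves supported at closed points. The stalks of a torsion-free $T$-sheaf embed in its generic stalk, which is a sum of copies of $M\cup\{0\}$. So torsion-free $T$-sheaves are thin. Every $T$-sheaf on $\mathbb P^1$ is a sum of line bundles and point sheaves \cite[\S6.4]{JS}, and is therefore thin.
\end{myeg}

The next proof uses the standard comparison between graded and ungraded indecomposables; compare \cite{GG} and, for quivers over $\fun$, \cite{Kl}.

\begin{lem}\label{rigid}
Let $k$ be a field. If $\F,\F'$ are thin and $\F_k\simeq\F'_k$, then $\F\simeq\F'$.
\end{lem}

\begin{proof}
A morphism between realizations of graded sheaves is a finite compatible family of maps of finitely generated $M$-graded modules. Such morphisms thus form an $M$-graded vector space. If the gradings are multiplicity-free, a homogeneous morphism sends each basis element to a multiple of a basis element.

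Let $\F$ be thin and indecomposable, with a multiplicity-free grading, and put $R=\End(\F_k)=\bigoplus_{m\in M}R_m$. An element of $R_1$ multiplies each basis element $u$ by a scalar $c(u)$. We have $c(au)=c(u)$ if $au\ne0$, and $c(u|_\tau)=c(u)$ if $u|_\tau\ne0$. The level sets of $c$ therefore decompose $\F$ as a direct sum. So $c$ is constant and $R_1=k$.

For $m\ne1$ the elements of $R_m$ are nilpotent, since $\dim R<\infty$. Hence $R_mR_{m^{-1}}\subset k$ is zero, and $R'=\bigoplus_{m\ne1}R_m$ is an ideal. In a non-zero product of homogeneous elements of $R'$, no consecutive subproduct has degree $1$, so the initial subproducts have distinct degrees. Thus $R'$ is nilpotent, $R$ is local, and $\F_k$ is indecomposable.

By Krull--Schmidt we may now assume that $\F$ and $\F'$ are indecomposable. Let $\phi=\sum\phi_m\colon\F_k\to\F'_k$ be an isomorphism with inverse $\sum\psi_m$. Then $\sum_m\psi_{m^{-1}}\phi_m=1$, so some $\psi_{m^{-1}}\phi_m$ is a non-zero scalar. The scalar $\phi_m\psi_{m^{-1}}$ is then non-zero too, and $\phi_m$ is an isomorphism. It induces bijections between the lines spanned by basis elements, and these form an isomorphism $\F\simeq\F'$.
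\end{proof}

\subsection{Hall numbers modulo $q-1$}

Let $k=\Fq$. The finitely supported integer-valued functions on isomorphism classes of $\Coh(X_k)$ form a ring under \eqref{product}. Let $\mathbf H_q$ be the subring generated by the $\delta_{\F_k}$ with $\F$ thin.

\begin{mythm}\label{limit}
For thin sheaves $\E,\F_1,\dots,\F_r$ we have
\[
(\delta_{\F_{1,k}}\bullet\dots\bullet\delta_{\F_{r,k}})(\E_k)\equiv(\delta_{\F_1}\bullet\dots\bullet\delta_{\F_r})(\E)\pmod{q-1}.
\]
In particular \eqref{congruence} holds for thin sheaves, and $\delta_{\F_k}\mapsto\delta_\F$ extends to a surjective ring homomorphism $\mathbf H_q\to H^{\rm th}_\ZZ/(q-1)$.
\end{mythm}

\begin{proof}
Let $K$ be an algebraic closure of $k$. Let $\Phi$ be the set of flags
\[
\E_K=\N_0\supset\N_1\supset\dots\supset\N_r=0\qquad\text{with}\quad\N_{i-1}/\N_i\simeq\F_{i,K}.
\]
The Frobenius map $\varphi$ acts on flags by raising coefficients to the $q$th power. By Galois descent, its fixed flags come from flags in $\E_k$. If two coherent sheaves on $X_k$ become isomorphic over $K$, they do so over an extension of some finite degree $e$. Their $e$-fold direct sums are then isomorphic over $k$, and so are the sheaves themselves, by Krull--Schmidt. Hence the left side of the congruence is the size of the finite set $\Phi^\varphi$.

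Write $\E=\E^1\oplus\dots\oplus\E^l$ with multiplicity-free gradings on the summands. Give $u\in\E^j_\sigma\setminus\{0\}$ the weight $(\deg u,\varepsilon_j)\in M\times\ZZ^l$, where $\varepsilon_j$ is the $j$th basis vector. Distinct non-zero elements of $\E_\sigma$ have distinct weights. The torus $\TT=\Hom(M\times\ZZ^l,K^\times)$ acts on each $K[\E_\sigma]$ through these weights. The action commutes with restrictions, and is semilinear for the natural action of $\TT$ on $K[A_\sigma]$. So $\TT$ permutes the subsheaves of $\E_K$.

A grading of $\F_i$ gives a semilinear action of $\TT$ on $\F_{i,K}$ in the same way. If $\psi\colon\N_{i-1}/\N_i\to\F_{i,K}$ is an isomorphism and $s\in\TT$, then $s\psi s^{-1}$ is an isomorphism $s\N_{i-1}/s\N_i\to\F_{i,K}$. Thus $\TT$ acts on $\Phi$.

Let $\xi\in\Phi^\varphi$. Its stabilizer is the stabilizer of finitely many subspaces of rational representations of $\TT$, so it is a closed subgroup. It is therefore the common kernel of a sublattice $L\subset M\times\ZZ^l$ of characters. This identifies the orbit of $\xi$ with $\Hom(L,K^\times)$. Since $\varphi(s\xi)=s^q\xi$, the orbit contains exactly $(q-1)^{\rk L}$ points of $\Phi^\varphi$. Modulo $q-1$, only the $\TT$-fixed flags contribute.

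As the weights are distinct, a $\TT$-stable subspace of $K[\E_\sigma]$ is spanned by elements of $\E_\sigma$. The $\TT$-fixed flags are thus the realizations of flags in $\E$, and they are all fixed by $\varphi$. By Lemma \ref{rigid}, the realization of a flag in $\E$ lies in $\Phi$ exactly when its subquotients are isomorphic to $\F_1,\dots,\F_r$. This proves the congruence.

Finally, send $f\in\mathbf H_q$ to the function $\E\mapsto f(\E_k)\bmod(q-1)$ on thin sheaves. This map is additive. By the congruence, it takes each monomial in the $\delta_{\F_k}$ to the same monomial in the $\delta_\F$. It is therefore a surjective ring homomorphism.
\end{proof}

\subsection{The case of $T$-sheaves}

Thinness cannot be dropped. The sheaf $\E$ below is graded, with each degree occurring at most twice in a stalk. It is analogous to the non-primitive band representations of quivers considered in \cite{JSi}.

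\begin{mythm}\label{failure}
If $n\ge2$, there are $T$-sheaves $\E,\F,\G$ on $X$ such that
\[
g^\E_{\F,\G}=2,\qquad g^{\E_k}_{\F_k,\G_k}=q-1\quad\text{for all odd }q.
\]
Hence \eqref{congruence} holds for all $q$ and all $T$-sheaves if and only if $n\le1$.
\end{mythm}

\begin{proof}
Fix a cone of dimension $n-2$. Its star is a complete fan in the plane, so the cones properly containing it form a cycle $\tau_1,\sigma_1,\dots,\tau_r,\sigma_r$. Let $\OO_C$ be the sheaf $\mc R_1$ built from this cycle as in Section \ref{toricsec}. Its realization is the structure sheaf of a cycle $C$ of projective lines, with nodes at the $\sigma_i$.

Let $\E$ be obtained from $\OO_C\oplus\OO_C$ by composing the restriction map from $\sigma_r$ to $\tau_1$ with the interchange of the two summands. This is a $T$-sheaf. Interchanging the summands in all stalks is an involution $\iota$ of $\E$. Let $\F$ be the sheaf supported at $\sigma_1$ with stalk $A_{\sigma_1}/\m_{\sigma_1}=\{0,1\}$. A subsheaf of $\E$ with quotient $\F$ is obtained by deleting one of the two generators $e_1,e_2$ of $\E_{\sigma_1}$. These two subsheaves are exchanged by $\iota$. Taking $\G$ to be the one that omits $e_1$, we get $g^\E_{\F,\G}=2$.

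For odd $q$, the eigensheaves of $\iota$ give $\E_k=\mc L_+\oplus\mc L_-$, where $\mc L_\pm$ is a line bundle on $C$ generated near $\sigma_1$ by $e_1\pm e_2$. Here $\mc L_+$ is trivial, and $\mc L_-$ is obtained from it by changing one gluing by a sign. A section of $\mc L_-$ is constant on each line and changes sign around the cycle, so it vanishes. Since $\mc L_-^{\otimes2}$ is trivial, each space $\Hom(\mc L_\pm,\E_k)$ is spanned by the inclusion.

The subsheaves $\N_\lambda\subset\E_k$ with quotient $\F_k$ are indexed by $\lambda=[\lambda_+:\lambda_-]\in\mathbb P^1(k)$, where the quotient map sends $e_1\pm e_2$ to $\lambda_\pm$. We have $\G_k=\N_{[1:1]}$. Rescaling $\mc L_-$ shows that the $q-1$ subsheaves with $\lambda_+\lambda_-\ne0$ are all isomorphic to $\G_k$. The other two are not, because $\Hom(\mc L_\pm,\N_\lambda)\ne0$ exactly when $\lambda_\pm=0$. So the Hall number is $q-1$, and \eqref{congruence} fails for odd $q\ge5$.

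For $n\le1$ all $T$-sheaves are thin by Example \ref{thinex}, and Theorem \ref{limit} applies.
\end{proof}

\section{Examples}

The following examples separate the conditions of Theorem \ref{main}.

\begin{myeg}
For $n\geq1$, glue two copies of $\mathbb P^n$ along the complement of a closed point. The result is complete but not separated. Its categories $\Coh^\alpha$ and $\Coh^T$ are finitary.
\end{myeg}

\begin{myeg}
On $\mathbb A^1$ both categories are $\Ext$-finite but not finitary. The indecomposable $T$-sheaves are $\OO$ and $\mc T_i=\OO/(t^i)$ for $i\ge1$, and
\[
[\delta_{\mc T_i},\delta_\OO]=\delta_\OO,\qquad[\delta_{\mc T_i},\delta_{\mc T_j}]=0.
\]
Each $\mc T_i$ has class zero in $K_0$. The $K_0$-grading used in \cite{JS} is thus not connected here, which is why Theorem \ref{hopf} uses a filtration.
\end{myeg}

\begin{myeg}
On the complement of the three closed points in $\mathbb P^2$, both categories are Hall-finite but not $\Ext$-finite.
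\end{myeg}

\begin{myeg}
On $\mathbb A^2$ neither category is Hall-finite. Let $\mc L=\OO/(x_2)$ and $\E_i=(x_1^i,x_2)/(x_2^2)$. An extension of $\mc L$ by itself is determined by the action of $x_2$ on the generator of the quotient. Hence
\[
\delta_{\mc L}\bullet\delta_{\mc L}-2\delta_{\mc L\oplus\mc L}=\sum_{i\ge0}\delta_{\E_i}.
\]
This is an element of the Hall Lie algebra with infinite support.
\end{myeg}

\begin{myeg}\label{artin}
Let $X=\MSpec A$ with $A=\fun\langle z^{\pm1},a,b\rangle/(a,b)^2$. By Lemma \ref{kronecker}, $\Coh^\alpha(X)$ is not Hall-finite. However, $A$ has finitely many ideals, so there are finitely many $T$-sheaves with a given number of non-zero $A^\times$-orbits. This number is additive in extensions, so $\Coh^T(X)$ is Hall-finite.
\end{myeg}

\end{document}
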